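\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Exp}{\operatorname{Exp}}

\begin{document}

\title[The infinitude of elliptic pseudoprimes]
{Division polynomials and the infinitude of elliptic pseudoprimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve with $L$-series $\sum a_nn^{-s}$, and
let $P\in E(\QQ)$ have infinite order. An elliptic pseudoprime is an
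integer~$n$, with at least two distinct prime factors, that passes the
test $(n+1-a_n)P\equiv\Ocal\pmod n$. We prove unconditionally that
every pair $(E,P)$ has infinitely many elliptic pseudoprimes, and that
their number up to~$x$ exceeds every fixed power of~$\log x$. The
result is new for curves without complex multiplication.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $E/\QQ$ be an elliptic curve, write its $L$-series as
$\sum a_nn^{-s}$, and let $P\in E(\QQ)$. If $n$ is a prime of good
reduction, then $E(\FF_n)$ has order $n+1-a_n$, and so
\begin{equation}\label{eq:test}
  (n+1-a_n)P\equiv\Ocal\pmod n.
\end{equation}
This is the elliptic form of Fermat's little theorem. An integer that
satisfies~\eqref{eq:test} although it has at least two distinct prime
factors is called an \emph{elliptic pseudoprime} for $(E,P)$; see
Definition~\ref{def:psp}.

Gordon~\cite{G1,G2} introduced the test for curves with complex
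multiplication, and he showed that certain such curves have infinitely
many pseudoprimes. Upper bounds for their number are given
in~\cite{G2,GP,MM}. Following conditional work of Ekstrom, Pomerance,
and Thakur~\cite{EPT}, Wright~\cite{Wr} proved that there are
infinitely many elliptic Carmichael numbers in Gordon's sense, which
settles the existence problem in the CM case. These results depend on
the fact that a CM curve has $a_p=0$ for all good primes in certain
arithmetic progressions. The test~\eqref{eq:test} for arbitrary curves
is due to Silverman~\cite{SiC}, and variants are studied
in~\cite{BHK}. As far as we know, infinitely many pseudoprimes have not
been shown unconditionally to exist for any point of infinite order on
any curve without complex multiplication.

We prove that they always exist. The next two statements are special
cases of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:intro}
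Let $E/\QQ$ be an elliptic curve, let $P\in E(\QQ)$ have infinite
order, and let $A>0$. For all sufficiently large~$x$, there are at
least $(\log x)^A$ elliptic pseudoprimes $n\le x$ for $(E,P)$.
\end{theorem}

\begin{theorem}\label{thm:intro:rankone}
Suppose that $E(\QQ)$ has rank one and that the order of its torsion
subgroup has no prime factor larger than~$3$. Then there are infinitely
many integers that are elliptic pseudoprimes for $(E,Q)$ simultaneously
for all $Q\in E(\QQ)$.
\end{theorem}

A classical way to make pseudoprimes to the base~$b$, going back to
Cipolla~\cite{Ci}, is to multiply together primitive factors of the
numbers $b^m-1$. It works because a prime modulo which~$b$ has
order~$m$ is congruent to~$1$ modulo~$m$. We multiply together factors
of the values $W_m=\psi_m(P)$ of the division polynomials. Here there
is no congruence for the individual primes, and we have no formula
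for~$a_n$.

We deal with the first difficulty by using only indices $m=2^i3^j$ and
interpolating~$W_m$ both $2$-adically and $3$-adically. The use of a
sigma function to prove that $W_{mq^k}$ converges $p$-adically, for a
suitable power~$q$ of~$p$, is due to Silverman~\cite{SiP}, who treated
good ordinary reduction; see also Katagiri and Kobayashi~\cite{KK}. We
need an expansion about the limit, valid for every type of reduction,
and we prove one in Section~\ref{sec:padic}. It lets us arrange that
the order of~$P$ modulo~$n$ divides $n+1$.

We deal with the second difficulty by arranging that this order also
divides~$a_n$. Each of our factors that is not a square in absolute
value contributes a~$2$ to~$a_n$, and each negative factor contributes
a~$3$. A theorem of Faltings supplies factors of the first kind, and a
theorem of Furstenberg supplies factors of the second kind. The idea of
playing the sign of~$W_m$ against its residue class in order to find
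prime divisors of a prescribed type is used by Bhakta, Loughran, Rydin
Myerson, and Nakahara~\cite{BLRN}. The signs themselves were determined
by Silverman and Stephens~\cite{SS}.

Our method controls the order of~$P$ modulo the primes dividing~$n$,
but not the exponents of the groups $E(\FF_p)$. It therefore does not
produce elliptic Carmichael numbers. We also do not know whether the
integers that we construct are squarefree.

\section{Elliptic pseudoprimes and division polynomials}

Fix a minimal Weierstrass equation for~$E/\QQ$, with
discriminant~$\Delta$, and a point $P\in E(\QQ)$ of infinite order.
For $n$ prime to~$\Delta$, we write $Q\equiv\Ocal\pmod n$ if
$Q\in E(\QQ)$ maps to the identity of $E(\ZZ/n\ZZ)$. When
$Q\ne\Ocal$, this says that $n^2$ divides the denominator of~$x(Q)$.

\begin{definition}[\cite{SiC}]\label{def:psp}
A positive integer~$n$ is an \emph{elliptic pseudoprime} for $(E,P)$
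if it is prime to~$\Delta$, has at least two distinct prime factors,
and satisfies~\eqref{eq:test}. The same definition is used for torsion
points.
\end{definition}

Apart from multiplicativity, we need only the following fact about the
coefficients~$a_n$.

\begin{lemma}\label{lem:coeff}
Let $n\ge1$ be prime to~$6\Delta$, and suppose that $6$ divides
$\#E(\FF_p)$ for every prime $p\mid n$.
\begin{itemize}
\item[(a)] If $n$ is not a square, then $2\mid a_n$.
\item[(b)] If $n\equiv-1\pmod3$, then $3\mid a_n$.
\end{itemize}
\end{lemma}

\begin{proof}
For $p\mid n$ we have $1-a_pX+pX^2\equiv(1-X)(1-pX)\pmod 6$, and hence
$a_n\equiv\sum_{d\mid n}d\pmod6$. In both cases $n$ is not a square, so
its divisors fall into pairs $\{d,n/d\}$. Each sum $d+n/d$ is even, and
in case~(b) it is divisible by~$3$.
\end{proof}

Use the invariant differential to identify $E(\CC)$ with
$\CC/\Lambda$, so that $x+b_2/12=\wp$ in the notation
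of~\cite[III.1]{AEC}. The Weierstrass $\sigma$-function of~$\Lambda$
satisfies
\begin{equation}\label{eq:add}
  \sigma(z+w)\sigma(z-w)=\sigma(z)^2\sigma(w)^2\bigl(\wp(w)-\wp(z)\bigr).
\end{equation}
The function $\psi_n=\sigma(nz)/\sigma(z)^{n^2}$ is, up to sign, the
usual division polynomial in $\ZZ[x,y]$. Its zeros are the nonzero
points of~$E[n]$, and they are simple. We put
\[
  W_n=\psi_n(P)\in\QQ^*\qquad(n\ge1).
\]
The definition and~\eqref{eq:add} give
\begin{align}
  W_{qn}&=\psi_q(nP)\,W_n^{q^2},\label{eq:chain}\\
  W_{n+r}W_{n-r}&=W_n^2W_r^2\bigl(x(rP)-x(nP)\bigr)
  \qquad(n>r\ge1).\label{eq:second}
\end{align}

\begin{lemma}\label{lem:val}
Let $p$ be a prime dividing neither~$\Delta$ nor the denominator
of~$x(P)$, and let $d_p$ be the order of~$P$ modulo~$p$. There is an
integer $k_p\ge1$ such that $d_pP\equiv\Ocal\pmod{p^{k_p}}$ and, for
all~$n$ prime to~$p$,
\[
  \ord_p(W_n)=\begin{cases}k_p&\text{if $d_p\mid n$,}\\
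  0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
We have $x(nP)=\phi_n(P)/W_n^2$ with $\phi_n\in\ZZ[x]$. Since $P$
reduces to a nonsingular affine point, the $p$-adic integers
$\phi_n(P)$ and~$W_n$ are not both divisible by~$p$~\cite{Ay}. Thus
\[
  \ord_p(W_n)=\max\bigl\{0,-\tfrac12\ord_p x(nP)\bigr\}.
\]
This is positive exactly when $d_p\mid n$, and it is then the valuation
of the parameter of~$nP$ in the formal group. Multiplication by an
integer prime to~$p$ preserves that valuation, so we may take
$k_p=\ord_p(W_{d_p})$.
\end{proof}

\section{The sigma function and $p$-adic interpolation}\label{sec:padic}

This section describes $W_n$ in~$\QQ_p$ as $n$ runs through a suitable
arithmetic progression. Part~(a) of the next result is a form of Ward's
periodicity formula~\cite{Wa}, and part~(b) refines the convergence
theorem of~\cite{SiP}. Neither part makes any assumption about the
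reduction of~$E$.

\begin{proposition}\label{prop:local}
\leavevmode
\begin{itemize}
\item[(a)]
Let $p\ge5$ be prime and let $h\ge1$. There is a positive multiple~$r$
of~$p$ with the following property. For each $n_0\in[1,r]$ prime
to~$p$, there are $\alpha,\beta,\gamma\in\QQ_p^*$ such that
\[
  W_{n_0+rk}\in\alpha\beta^k\gamma^{k(k-1)/2}\,(1+p^h\ZZ_p)
  \qquad\text{for all $k\ge0$.}
\]
\item[(b)]
Let $p\in\{2,3\}$. There are an integer $r=6^Nr_0$ with
$\gcd(r_0,6)=1$, elements $\alpha,\beta,\gamma\in\QQ_p^*$, and a
nonzero series $\theta\in\QQ_p[[X]]$, convergent on $6^N\ZZ_p$, such
that
\[
  W_{n_0+rk}=\alpha\beta^k\gamma^{k(k-1)/2}\,\theta(n_0+rk)
  \qquad\text{for all $k\ge0$.}
\]
Here $n_0\in[1,r]$ is defined by $n_0\equiv0\pmod{6^N}$ and
$n_0\equiv1\pmod{r_0}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The group $E_1(\QQ_p)$ of points reducing to~$\Ocal$ has finite
index in $E(\QQ_p)$, so it contains $r_1P$ for some $r_1\ge1$. Each
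nonzero $Q\in E_1(\QQ_p)$ satisfies
\[
  \ord_p x(nQ)=\ord_p x(Q)-2\ord_p(n).
\]
Let $n$ be prime to~$p$. If $nP\in E_1(\QQ_p)$, then
\[
  \ord_p x(nP)\ge\ord_p x(nr_1P)=\ord_p x(r_1P).
\]
Otherwise $x(nP)$ is integral, and the same lower bound holds. Taking
$r=p^hr_1$, we obtain
\[
  x(rP)-x(nP)\in x(rP)(1+p^h\ZZ_p).
\]
Thus~\eqref{eq:second} shows that $W_{n+r}W_{n-r}/W_n^2$ lies in
$\gamma(1+p^h\ZZ_p)$ for all $n>r$ prime to~$p$, where
$\gamma=W_r^2x(rP)$. The assertion follows by induction on~$k$, with
$\alpha=W_{n_0}$ and $\beta=W_{n_0+r}/W_{n_0}$.

(b) Let $\Exp$ be the exponential of the formal group. It maps a small
disc about~$0$ in~$\QQ_p$ isomorphically onto an open subgroup of the
profinite group $E(\QQ_p)$. Since $p\mid6$, the prime-to-$6$ part of
$E(\QQ_p)$ is finite. Let $T$ be the component of~$P$ in that part, and
let $r_0$ be its order. There is a $u\in\QQ_p$ such that
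$n(P-T)=\Exp(nu)$ whenever $n$ is divisible by a sufficiently large
power~$6^N$, and $u\ne0$ because $P$ has infinite order. With $r$
and~$n_0$ as in the statement, it follows that
\begin{equation}\label{eq:points}
  rP=\Exp(ru),\qquad nP=T+\Exp(nu)\quad\text{for $n\equiv n_0\pmod r$.}
\end{equation}

Embed the number field $\QQ(T)$ in~$\CC$, and let $\tau\in\CC$
represent~$T$, with $\tau=0$ if $T=\Ocal$. Put
$\wp_T(z)=\wp(\tau+z)$ and
\[
  \sigma_T(z)=\begin{cases}\sigma(z)&\text{if $T=\Ocal$,}\\
  e^{-z\sigma'(\tau)/\sigma(\tau)}\,\sigma(\tau+z)/\sigma(\tau)
  &\text{if $T\ne\Ocal$.}\end{cases}
\]
The Laurent expansion of~$\wp_T$ at~$0$ is the formal series
$x(T+\Exp z)+b_2/12$. It has coefficients in $\QQ(T)\subset\QQ_p$ and
converges $p$-adically on a punctured disc. The expansion of~$\sigma_T$
is determined by $(\log\sigma_T)''=-\wp_T$ and by its initial terms,
which are $z+O(z^3)$ if $T=\Ocal$ and $1+O(z^2)$ otherwise. So it too
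has coefficients in~$\QQ(T)$. It has a positive $p$-adic radius of
convergence, since this property is preserved by integration and by
exponentiation of a series without constant term. The same remarks
apply to $\wp$ and~$\sigma$.

Formula~\eqref{eq:add} gives the identity of formal series
\begin{equation}\label{eq:addT}
  \sigma_T(z+w)\sigma_T(z-w)
  =\sigma_T(z)^2\sigma(w)^2\bigl(\wp(w)-\wp_T(z)\bigr).
\end{equation}
We take $N$ so large that all of these series converge at the nonzero
points of $6^Nu\ZZ_p$, and that $\sigma$ and~$\sigma_T$ do not vanish
at those points. Set $\theta(X)=\sigma_T(uX)$ and
\[
  w_k=W_{n_0+rk}/\theta(n_0+rk).
\]
For $k\ge1$ and $n=n_0+rk$, divide~\eqref{eq:second}
by~\eqref{eq:addT} at $(z,w)=(nu,ru)$. By~\eqref{eq:points} the last
factors on the right are equal, and we get
\[
  w_{k+1}w_{k-1}=\gamma w_k^2,\qquad
  \gamma=\bigl(W_r/\sigma(ru)\bigr)^2.
\]
Hence $w_k=w_0(w_1/w_0)^k\gamma^{k(k-1)/2}$, as required.
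\end{proof}

\section{Congruences for primitive factors}\label{sec:blocks}

We now cut the numbers $W_{2^i3^j}$ into pairwise coprime pieces whose
residues can be controlled. For the rest of the paper, $M$ is a fixed
positive integer, and $S$ is the set of primes that divide $6M\Delta$
or the denominator of~$x(P)$. Given an exponent $e\ge1$, we write
\[
  q_2=2^e,\qquad q_3=3^e,\qquad m_{i,j}=q_2^iq_3^j\quad(i,j\ge1).
\]

\begin{definition}
For $m=m_{i,j}$, put
\[
  R(m)=\frac{W_{q_2q_3m}\,W_m}{W_{q_2m}\,W_{q_3m}},\qquad
  B(m)=R(m)\prod_{p\in S}p^{-\ord_pR(m)}.
\]
We call $B(m_{i,j})$ the \emph{block} in column~$i$ and row~$j$. It has
the same sign as $R(m_{i,j})$.
\end{definition}

\begin{lemma}\label{lem:blocks}
The blocks are pairwise coprime nonzero integers with no prime factor
in~$S$. They satisfy $q_2q_3mP\equiv\Ocal\pmod{|B(m)|}$, and
$6\mid\#E(\FF_p)$ for every prime~$p$ that divides a block.
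\end{lemma}

\begin{proof}
Let $p\notin S$. By Lemma~\ref{lem:val}, the order of $R(m_{i,j})$
at~$p$ is equal to~$k_p$ if
\[
  d_p=2^a3^b\quad\text{with}\quad
  ei<a\le e(i+1)\quad\text{and}\quad ej<b\le e(j+1),
\]
and is zero otherwise. A given prime meets this condition for at most
one pair~$(i,j)$, and when it does, $6\mid d_p$ and
$d_p\mid q_2q_3m_{i,j}$.
\end{proof}

\begin{theorem}\label{thm:congr}
One can choose $e\ge1$, an integer $K\ge1$, and series
$f_p\in X\QQ_p[[X]]$ for $p=2,3$, convergent near~$0$, so that the
following hold for all $m=m_{i,j}$ with $i,j\ge K$.
\begin{itemize}
\item[(a)] $f_p(m)\in p^2\ZZ_p$ and $B(m)=\exp f_p(m)$ for $p=2,3$.
\item[(b)] $B(m)\equiv1\pmod M$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $h\ge2$ so that $M$ divides $\prod_{p\in S}p^h$, and let
$\Phi=\prod_{p\in S}(p-1)p^h$, an even integer. For $p\in S$, let
$r(p)$ be the modulus given by Proposition~\ref{prop:local}. Every
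element of a finite monoid has an idempotent power, so we can
choose~$e$ with
\[
  q_2^2\equiv q_2\quad\text{and}\quad q_3^2\equiv q_3
  \qquad\Bigl(\bmod\ 2\Phi\prod_{p\in S}r(p)\Bigr).
\]
All of the~$m_{i,j}$ are then congruent to $q_2q_3$ to this modulus. For
$p\ge5$ their common class modulo~$r(p)$ is prime to~$p$. For $p=2,3$
it is $0$ modulo~$6^N$ and $1$ modulo~$r_0$. Thus for each $p\in S$, a
single formula from Proposition~\ref{prop:local} describes all of the
numbers~$W_{m_{i,j}}$.

Call a polynomial $g\in X\QQ[X]$ \emph{admissible} if
$g(m_{i,j})\in\Phi\ZZ$ for all $i,j\ge1$. The exponents
$k=(m-n_0)/r(p)$ and $k(k-1)/2$ in Proposition~\ref{prop:local} are
polynomials in~$m$, and their values at the~$m_{i,j}$ are integers that
are constant modulo~$\Phi$. If $\kappa$ is either of these polynomials,
then
\[
  \kappa(q_2q_3X)+\kappa(X)-\kappa(q_2X)-\kappa(q_3X)
\]
is admissible. Hence for each $p\in S$ we have
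\[
  R(m)=\beta^{g(m)}\gamma^{g'(m)}\Theta_p(m)
\]
with $g$ and~$g'$ admissible. Here $\Theta_p(m)\in1+p^h\ZZ_p$ if
$p\ge5$, while for $p=2,3$,
\[
  \Theta_p(X)=\frac{\theta(q_2q_3X)\,\theta(X)}{\theta(q_2X)\,\theta(q_3X)}
  \in1+X\QQ_p[[X]].
\]
This series converges near~$0$. So if $K$ is large and $i,j\ge K$, then
$\Theta_p(m)\in1+p^h\ZZ_p$ for $p=2,3$ as well.

It follows that $\ord_pR(m)$ is given by an admissible polynomial for
every $p\in S$. Therefore, for each fixed $p\in S$, we can write
\[
  B(m)=\Theta_p(m)\prod_\nu c_\nu^{\,g_\nu(m)}
\]
with finitely many constants $c_\nu\in\QQ_p^*$ and admissible
polynomials~$g_\nu$. Both $B(m)$ and $\Theta_p(m)$ are $p$-adic units,
so we may replace each~$c_\nu$ by its unit part. The exponents are
multiples of~$\Phi$, and hence $B(m)\equiv1\pmod{p^h}$. This
proves~(b). For $p=2,3$, the square of a unit lies in $1+2p\ZZ_p$,
where $\log$ is inverse to~$\exp$. Since the exponents are even,
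\[
  f_p(X)=\log\Theta_p(X)+\tfrac12\sum_\nu g_\nu(X)\log(c_\nu^2)
\]
satisfies~(a) once $K$ is large enough.
\end{proof}

From now on $e$ is fixed as in Theorem~\ref{thm:congr}. We remain free
to increase~$K$.

\section{Signs and square classes of primitive factors}

To apply Lemma~\ref{lem:coeff}, we need blocks that are not squares and
blocks that are negative. We obtain them from two well-known theorems.
Faltings~\cite{Fa} proved that a curve of genus at least~$2$ over~$\QQ$
has only finitely many rational points. Furstenberg~\cite[Part~IV]{Fu}
proved that an infinite closed subset of $\RR/\ZZ$ which is mapped into
itself by two multiplicatively independent positive integers is all
of~$\RR/\ZZ$.

\begin{proposition}\label{prop:signs}
\leavevmode
\begin{itemize}
\item[(a)] $|B(m_{i,j})|$ is a square for only finitely many
pairs~$(i,j)$.
\item[(b)] For every $j_0\ge1$ there is a row $j\ge j_0$ that contains
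infinitely many negative blocks.
\end{itemize}
\end{proposition}

\begin{proof}
Let $G=\psi_{q_2q_3}/(\psi_{q_2}\psi_{q_3})\in\QQ(E)$. This function
has a simple zero at each point of exact order~$q_2q_3$.
By~\eqref{eq:chain},
\begin{equation}\label{eq:G}
  R(m)=G(mP)\,W_m^{(q_2^2-1)(q_3^2-1)},
\end{equation}
and the exponent is even.

(a) If $|B(m)|$ is a square, then~\eqref{eq:G} shows that $dG(mP)$ is a
square for one of the finitely many squarefree integers~$d$ whose prime
factors lie in~$S$. The equation $w^2=dG$ defines a geometrically
irreducible ramified double cover of~$E$, so it has genus at least~$2$.
The points~$mP$ are distinct, and Faltings's theorem completes the
proof.

(b) Identify the identity component $E(\RR)^0$ with $\RR/\ZZ$. It
contains all even multiples of~$P$. It also contains a point of exact
order~$q_2q_3$, at which $G$ changes sign. Thus $G<0$ on a nonempty
open set $\mathcal U\subset E(\RR)^0$, and by~\eqref{eq:G} we have
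$B(m)<0$ whenever $mP\in\mathcal U$.

Let $\Omega$ be the set of limit points of the sequence
$(q_2^iP)_{i\ge1}$. Then $q_2\Omega\subset\Omega$. We claim that
$\Omega$ is infinite. If it were finite, it would consist of torsion
points, so $q_2^i(dP)$ would tend to~$\Ocal$ for some $d\ge1$.
Multiplication by~$q_2$ expands distances near~$\Ocal$, so this would
force $q_2^idP=\Ocal$ for large~$i$, contrary to the choice of~$P$.

The closure of $\bigcup_{j\ge j_0}q_3^j\Omega$ is therefore infinite,
and it is mapped into itself by $q_2$ and by~$q_3$. By Furstenberg's
theorem it is the whole circle. Hence $q_3^j\Omega$ meets~$\mathcal U$
for some $j\ge j_0$. For this~$j$ we have $q_2^iq_3^jP\in\mathcal U$
for infinitely many~$i$.
\end{proof}

We increase $K$ so that $|B(m_{i,j})|$ is not a square for any
$i,j\ge K$. In particular, these blocks have absolute value greater
than~$1$.

\section{Construction of elliptic pseudoprimes}

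We can now give the general form of our result.

\begin{theorem}\label{thm:main}
Let $E/\QQ$ be an elliptic curve and let $P\in E(\QQ)$ have infinite
order. Fix integers $M\ge1$ and $t\ge0$ and a real number $A>0$. For
all sufficiently large~$x$, there are at least $(\log x)^A$ positive
integers $n\le x$ with the following properties.
\begin{itemize}
\item[(a)] $n$ is prime to~$6\Delta$, has at least two distinct prime
factors, and satisfies $n\equiv-1\pmod M$.
\item[(b)] There is an integer $L\ge1$, with no prime factor larger
than~$3$, such that
\[
  LP\equiv\Ocal\pmod n\qquad\text{and}\qquad
  n+1\equiv a_n\equiv0\pmod{6^tL}.
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:intro}
and~\ref{thm:intro:rankone}]
For $n$ as in Theorem~\ref{thm:main}, the number $n+1-a_n$ is a
multiple of~$6^tL$. This gives Theorem~\ref{thm:intro}. For
Theorem~\ref{thm:intro:rankone}, let $P$ generate $E(\QQ)$ modulo
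torsion, and choose~$t$ so that $6^t$ kills the torsion subgroup. Then
$6^tLQ\equiv\Ocal\pmod n$ for every $Q\in E(\QQ)$.
\end{proof}

The integers in Theorem~\ref{thm:main} will be absolute values of
products of blocks. Two lemmas let us adjust such a product. The first
corrects it modulo a power of~$2$ without changing its sign.

\begin{lemma}\label{lem:digits}
Let $v\ge2$ and $d\ge1$. Suppose we are given a list of $2^{2d+1}$
integers~$y$, each with $\ord_2(y-1)=v$, and an integer
$X\equiv1\pmod{2^{v+1}}$. Then some sublist, possibly empty, has a
positive product~$Y$ with $XY\equiv1\pmod{2^{v+d}}$.
\end{lemma}

\begin{proof}
Sort the list by sign and by residue modulo~$2^{v+d}$. There are at
most $2^{d+1}$ classes, so one of them has at least $2^d$ members.
Their common residue~$y$ generates the group
$(1+2^v\ZZ_2)/(1+2^{v+d}\ZZ_2)$, which is cyclic of order~$2^d$. Thus
$Xy^b\equiv1\pmod{2^{v+d}}$ for some $0\le b<2^d$, and $b$ is even
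because $X\equiv1\pmod{2^{v+1}}$. We take $b$ members of the class.
\end{proof}

The second lemma exchanges one set of blocks for another. In a high
column, the exchange changes the product $3$-adically but has almost no
$2$-adic effect.

\begin{lemma}\label{lem:exchange}
There are an integer $\omega\ge1$ and disjoint nonempty subsets $U,V$
of $\{q_2^aq_3^b:0\le a,b<\omega\}$ with the following property. Put
\[
  B_U(m)=\prod_{u\in U}B(um),\quad B_V(m)=\prod_{u\in V}B(um),\quad
  C(m)=\frac{B_V(m)}{B_U(m)}.
\]
If $K$ is sufficiently large, then there are integers $c'$ and
$v_0\ge2$ such that for all $i\ge K$,
\[
  \ord_2\bigl(C(m_{i,K})-1\bigr)\ge2ei-c'
  \qquad\text{and}\qquad
  \ord_3\bigl(C(m_{i,K})-1\bigr)=v_0.
\]
\end{lemma}

\begin{proof}
The given set has $2^{\omega^2}$ subsets, and their sums are at most
$\omega^2(q_2q_3)^\omega$. For large~$\omega$, two distinct subsets
have the same sum. Removing their intersection leaves disjoint nonempty
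sets $U$ and~$V$ with equal sums. By Theorem~\ref{thm:congr}, for
$p=2,3$ we have $C(m)=\exp F_p(m)$, where
\[
  F_p(X)=\sum_{u\in V}f_p(uX)-\sum_{u\in U}f_p(uX).
\]
The series $F_p$ has no constant or linear term. It is not zero, since
the blocks are pairwise coprime and of absolute value greater than~$1$,
so that $C(m)\ne1$. Let $\lambda_pX^{\nu_p}$ be its lowest term, with
$\nu_p\ge2$. If $K$ is large and $m=m_{i,K}$ with $i\ge K$, then this
term dominates, and
\[
  \ord_p\bigl(C(m)-1\bigr)=\ord_pF_p(m)=\nu_p\ord_p(m)+\ord_p(\lambda_p).
\]
It remains to note that $\ord_2(m)=ei$, that $\ord_3(m)=eK$, and that
$F_3(m)\in9\ZZ_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The series $f_2$ is nonzero, because the blocks are different from~$1$.
Considering its lowest term, we see that for large~$K$ there are
integers $s\ge e$ and~$c$ with
\begin{equation}\label{eq:ord2}
  \ord_2\bigl(B(m_{i,j})-1\bigr)=si+c\ge2\qquad\text{for all $i,j\ge K$.}
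\end{equation}
We fix $K$ so that both~\eqref{eq:ord2} and Lemma~\ref{lem:exchange}
hold, and we put
\[
  d=s+|c|+t+1,\qquad H=\lceil2e(A+1)\rceil.
\]
Since $f_3(0)=0$, all blocks with $i\ge K$ in all sufficiently high
rows are congruent to~$1$ modulo~$3^{v_0}$. By
Proposition~\ref{prop:signs}(b), we can choose $j_1\ge K+\omega$ so
that this congruence holds in every row $j\ge j_1$, and so that
row~$j_1$ contains infinitely many negative blocks. We use five
disjoint groups of rows:
\begin{itemize}
\item the \emph{exchange rows} $K\le j<K+\omega$;
\item the \emph{sign row} $j_1$;
\item the next $2^{2d+1}$ rows, called the \emph{correcting rows};
\item the next $2e$ rows, called the \emph{full rows};
\item the next $H$ rows, called the \emph{free rows}.
\end{itemize}
Let $J$ be the last free row, and let $v=\max\{v_0,\,e(J+1)+t\}$.

Now let $k$ be large in terms of all of the preceding quantities, and
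set
\[
  L=q_2^{k+1}q_3^{J+1}.
\]
We will select distinct blocks from these rows and from the columns
$K\le i\le k$. At each stage, $X$ denotes the product of the blocks
selected so far.

\smallskip
\emph{Step 1.} Consider the multiples~$i$ of~$\omega$ with
$2k/3\le i\le k-\omega$. Since $k$ is large, we can find a set~$I$ of
$2\cdot3^v$ of them on which
\[
  B_U(m_{i,K})\bmod3^v,\qquad C(m_{i,K})\bmod3^v,\qquad
  \operatorname{sign}C(m_{i,K})
\]
are all constant. For each $i\in I$, select the blocks that occur in
$B_U(m_{i,K})$. These lie in the exchange rows, and different values
of~$i$ use different columns. By the choice of~$\#I$, we now have
$X\equiv1\pmod{3^v}$.

\smallskip
\emph{Step 2.} In the columns $K<i\le k$, select every block of the
full rows and an arbitrary set of blocks from the free rows. Then
select either $v$ or $v+1$ negative blocks from the same columns of the
sign row, the number being chosen so that $X<0$. No block in column~$K$
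has been used, so~\eqref{eq:ord2} gives
\[
  X\equiv1\pmod{2^{sK+c+1}}.
\]

\smallskip
\emph{Step 3.} We treat $i=K,K+1,\dots,k$ in turn. Suppose that
$X\equiv1\pmod{2^{si+c+1}}$. By~\eqref{eq:ord2},
Lemma~\ref{lem:digits} applies to the blocks in column~$i$ of the
correcting rows. After selecting the blocks that it provides, we still
have $X<0$, and now $X\equiv1\pmod{2^{si+c+d}}$. As $d\ge s+1$, this
implies the hypothesis for column~$i+1$. Since
$sk+c+d\ge e(k+1)+t$, we finish with
\begin{equation}\label{eq:two}
  X<0\qquad\text{and}\qquad X\equiv1\pmod{2^{e(k+1)+t}}.
\end{equation}

\smallskip
\emph{Step 4.} The blocks selected in Steps~2 and~3 lie in rows
$j\ge j_1$, so $X\equiv1\pmod{3^{v_0}}$. Let $y$ be the common residue
modulo~$3^v$ of the numbers $C(m_{i,K})$ for $i\in I$. By
Lemma~\ref{lem:exchange}, $y$ generates the cyclic group
$(1+3^{v_0}\ZZ_3)/(1+3^v\ZZ_3)$. This group has odd order, so $y^2$
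also generates it. Choose $0\le b<3^v$ with
$Xy^{2b}\equiv1\pmod{3^v}$.

For $2b$ of the indices $i\in I$, replace the blocks of $B_U(m_{i,K})$
by those of $B_V(m_{i,K})$. This multiplies~$X$ by an even number of
factors $C(m_{i,K})$, all of one sign. For large~$k$, each of them
satisfies
\[
  \ord_2\bigl(C(m_{i,K})-1\bigr)\ge\tfrac43ek-c'\ge e(k+1)+t.
\]
Thus~\eqref{eq:two} remains true, and in addition
$X\equiv1\pmod{3^v}$.

\smallskip
We claim that $n=-X$ has the required properties. It is a product of at
least two pairwise coprime integers $|B(m)|>1$ with no prime factor
in~$S$, and Theorem~\ref{thm:congr}(b) gives $n\equiv-1\pmod M$. This
proves~(a).

For each selected block $B(m)$, the number $q_2q_3m$ divides~$L$, so
Lemma~\ref{lem:blocks} gives $LP\equiv\Ocal\pmod n$. Steps~3 and~4 show
that $6^tL$ divides $n+1$. Finally, $a_n$ is the product of the
coefficients $a_{|B(m)|}$ over the selected blocks, and
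Lemma~\ref{lem:coeff} applies to each of them. The full rows contribute
$2e(k-K)$ blocks whose absolute values are not squares, so for
large~$k$,
\[
  \ord_2(a_n)\ge2e(k-K)\ge e(k+1)+t.
\]
The sign row contributes at least~$v$ negative blocks. Each is
congruent to~$1$ modulo~$3$, so its absolute value is congruent
to~$-1$, and
\[
  \ord_3(a_n)\ge v\ge e(J+1)+t.
\]
Hence $6^tL$ divides~$a_n$, which proves~(b).

It remains to count. The blocks chosen from the free rows in Step~2 are
exactly the blocks of those rows, in the columns $K<i\le k$, that
divide~$n$. So we have constructed $2^{H(k-K)}$ distinct integers. The
square of each divides the denominator of~$x(LP)$, whose logarithmic
height is $O(L^2)$~\cite[VIII.9]{AEC}. Thus
\[
  \log n\le c_1\,2^{2ek}
\]
with $c_1$ independent of~$k$. Given a large~$x$, let $k$ be the
largest integer with $c_12^{2ek}\le\log x$. All of our integers are
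then at most~$x$, and their number is
\[
  2^{H(k-K)}\gg(\log x)^{H/(2e)}\ge(\log x)^{A+1}.
\]
This exceeds $(\log x)^A$ when $x$ is sufficiently large.
\end{proof}

\begin{remark}
Taking $t\ge1$ gives integers that pass the Euler form of the test, in
which $n+1-a_n$ is replaced by $(n+1-a_n)/2$. If $E$ has complex
multiplication by a field of discriminant~$-D$, then taking $M=D$ gives
$\bigl(\frac{-D}{n}\bigr)=-1$ and $(n+1)P\equiv\Ocal\pmod n$. In that
case our integers are also pseudoprimes in Gordon's original sense.
\end{remark}

\begin{remark}
The restriction to the primes $2$ and~$3$ comes from
Lemma~\ref{lem:coeff}. Its proof uses the congruence
$d-d^{-1}\equiv0$, which holds for every unit~$d$ modulo a prime only
when that prime is $2$ or~$3$. For a larger prime~$\ell$, we do not
know how to force~$\ell$ to divide~$a_n$ while retaining control of the
order of~$P$. This is what limits the number of pseudoprimes that the
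construction yields.
\end{remark}

\end{document}
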